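\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\SKh}{\mathrm{SKh}}
\newcommand{\HFL}{\widehat{\mathrm{HFL}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Id}{\mathbf{1}}

\title{Arcs, bands and the trivial braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baldwin and Grigsby's theorem that sutured annular
Khovanov homology and link Floer homology detect the trivial braid. It consists
of a surgery on a pair of arcs, a computation with one Khovanov generator, and
a count of band moves.
\end{abstract}
\maketitle

\section{Introduction}

The braid group $B_n$ is generated by the positive half twists
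$\sigma_1,\dots,\sigma_{n-1}$, subject to
\[
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},
\qquad \sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|\ge2).
\]
To solve its word problem, one needs only a computable invariant that separates
the identity $\Id$ from every other braid.

The closure $\widehat\sigma$ of $\sigma\in B_n$ lies in a thickened annulus
$A\times I\subset S^3$, the exterior of the braid axis $B$. It therefore has a
sutured annular Khovanov homology $\SKh(\widehat\sigma)$ and a link Floer
homology $\HFL(\widehat\sigma\cup B)$. Baldwin and Grigsby \cite{BG} proved that
the first detects $\Id$ among all braids and that the second detects it among
pure braids (cf.\ Theorem \ref{thm:word}). In this note we reprove both
statements.

The argument in \cite{BG} uses the transverse invariants of Plamenevskaya
\cite{Pl} and of Baldwin, Vela-Vick and V\'ertesi \cite{BVV} to show that
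$\sigma$ is both right- and left-veering. Its Khovanov half rests on a form of
Dehornoy's theorem \cite{De}: every nontrivial braid has a word in which some
generator appears, always with the same sign. The later arguments of
Hubbard--Saltz \cite{HS} and Binns \cite{Bi} rest on this theorem too. Its Floer
half rests on two results of \cite{BVV}, which locate the transverse class in
the filtration given by the axis and show that it vanishes for braids that are
not right-veering. As noted in \cite{BG}, one can also detect $\Id$ by combining
unlink detection \cite{BS,Ni} with a theorem of Birman--Menasco \cite{BM}, at the
price of importing gauge theory or sutured manifold theory.

We make two simplifications. The first is a short direct proof of the statement
about words, which carries the difficulty on the Khovanov side (cf.\ Proposition
\ref{prop:word}). The closest earlier proof is that of Fenn, Greene, Rolfsen,
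Rourke and Wiest \cite[Secs.~2--4]{FGRRW}. They prove uniqueness of reduced curve
diagrams, construct an ordering, find a ``useful arc'' by a case analysis, and
show that sliding a puncture along it does not reverse the sign of the braid. We
use two arcs and one rule: \emph{follow one arc until it meets the other, and
turn left}. No ordering or uniqueness statement is needed.

The second is that the same statement about words also gives the Floer half, by
a count of band moves (cf.\ Proposition \ref{prop:tau}). This replaces the
results of \cite{BVV} with three basic properties of the invariant $\tau$, which
can be defined from a grid diagram. Transverse invariance, open books and
right-veering play no part in either half, and no detection theorem is quoted.

\subsection*{Acknowledgements}
Several ideas are borrowed. Comparing a braid with its mirror, and confining
$\HFL(\widehat\sigma)$ to Alexander grading zero, both come from \cite{BG}, whose
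strategy was inspired by Hedden--Watson \cite{HW}. Lemma \ref{lem:chain} is an
analogue, for arcs ending at punctures, of a lemma of Honda--Kazez--Mati\'c
\cite[Lem.~5.2]{HKM}. Its proof is an arc surgery in the tradition of Hatcher
\cite{Ha}, and the disk $\Delta$ in it also appears in \cite[Sec.~4]{FGRRW}.
Proposition \ref{prop:kh} is not new: the generator is Plamenevskaya's
\cite[Prop.~3]{Pl}, and for the annular setting see \cite{HS} and
\cite[Sec.~3]{Bi}. Proposition \ref{prop:tau} is an easy instance of the sharper
slice-Bennequin inequality (cf.\ \cite{Ka,CC}), which we prove by Rudolph's
method of comparison with torus knots \cite{Ru}.

\section{The Two Categorified Invariants}

We list here everything that we use about the two theories. Coefficients are in
$\mathbb Z/2\mathbb Z$, links are oriented, and $|L|$ is the number of components
of $L$. We write $m$ for the mirror image. On braid words, $m$ replaces each
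$\sigma_j^{\pm1}$ by $\sigma_j^{\mp1}$.

\subsection{Sutured Annular Khovanov Homology}

The Khovanov complex of a diagram in $A$ is generated by the complete resolutions
of the diagram, with each circle labeled $v_+$ or $v_-$. The differential $d$
raises the homological grading $h$ by one. It is a sum over the ways of changing
one $0$-smoothing to a $1$-smoothing, and we need only two of its rules:
\[
\text{merge: } v_-\otimes v_-\mapsto0,\qquad
\text{split: } v_-\mapsto v_-\otimes v_-.
\]
The oriented smoothing is the $0$-smoothing at a positive crossing and the
$1$-smoothing at a negative crossing. The oriented resolution has $h=0$.

The grading $k$ of a generator is the number of essential circles labeled $v_+$
minus the number labeled $v_-$. The generators of grading at most $k$ span a
subcomplex $\cF_k$, and
\[
\SKh^h(L)=\bigoplus_k H^h(\cF_k/\cF_{k-1})
\]
is an invariant of $L\subset A\times I$ \cite{APS,Ro}. Changing all crossings
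dualizes the complex, so that \cite[Lem.~2]{Ro}
\begin{equation}\label{eq:mirror}
\dim\SKh^h(m(L))=\dim\SKh^{-h}(L).
\end{equation}

\subsection{Link Floer Homology}

Link Floer homology \cite{OS} has one Alexander grading for each component of the
link. Let $\HFL(L;a)$ and $\HFL(L\cup B;a)$ denote the summands in which the
Alexander gradings of the components \emph{of $L$} add up to $a$. We use the
following standard facts.
\begin{enumerate}
\item[(F1)] The spaces $\HFL(L;a)$, $\HFL(L;-a)$ and $\HFL(m(L);a)$ have the same
dimension \cite[Sec.~8]{OS}.
\item[(F2)] If $\HFL(L;a)\ne0$, then
$\HFL(L\cup B;a+\frac12\mathrm{lk}(L,B))\ne0$. This comes from the spectral
sequence that forgets a component \cite[Prop.~7.1]{OS}.
\item[(F3)] For $\Id\in B_n$, we have $\HFL(\widehat\Id\cup B;a)=0$ when $a>n/2$.
Indeed, this link is a connected sum of $n$ Hopf links along $B$, the Alexander
gradings of a Hopf link are $\pm\frac12$, and the K\"unneth formula
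\cite[Thm.~1.4]{OS} applies.
\end{enumerate}

Cavallo \cite{Ca} extended the Ozsv\'ath--Szab\'o invariant $\tau$ to links. The
integer $\tau(L)$ is the filtration level of the generator of homology in Maslov
grading zero, in a filtered grid complex whose associated graded homology is
$\HFL(L)$ \cite[Secs.~2.3, 3.1]{Ca}. This gives the first property below. The
other two are properties (A) and (D) in \cite[Sec.~2.1]{CC}.
\begin{enumerate}
\item[(T1)] $\HFL(L;\tau(L))\neq0$.
\item[(T2)] If $L$ and $L'$ differ by an oriented band move and $|L'|=|L|+1$, then
$\tau(L)\le\tau(L')\le\tau(L)+1$.
\item[(T3)] The positive $(p,q)$ torus knot has $\tau=(p-1)(q-1)/2$.
\end{enumerate}

\section{Trivial Braid Detection: A Short Proof}

We can now state the result. As in \cite{BG}, isomorphisms preserve the gradings.

\begin{theorem}[Baldwin--Grigsby]\label{thm:word}
A braid $\sigma\in B_n$ is trivial under either of the following hypotheses:
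\begin{enumerate}[(a)]
\item $\SKh(\widehat\sigma)\cong\SKh(\widehat\Id)$;
\item $\sigma$ is pure and
$\HFL(\widehat\sigma\cup B)\cong\HFL(\widehat\Id\cup B)$.
\end{enumerate}
Consequently, each invariant solves the word problem in $B_n$.
\end{theorem}

Call a braid word \emph{$i$-negative} if it contains $\sigma_i^{-1}$ but not
$\sigma_i$. We produce such words in Subsection \ref{sec:arcs}, find their effect
on the two invariants in Subsection \ref{sec:effect}, and deduce the theorem in
Subsection \ref{sec:proof}.

\subsection{Arcs and Negative Words}\label{sec:arcs}

Let $n\ge2$. Let $D$ be the unit disk, with punctures $P=\{p_1,\dots,p_n\}$
ordered from left to right on its horizontal diameter, and let $*$ be the lowest
point of $\partial D$. We identify $B_n$ with the mapping class group of $(D,P)$
relative to $\partial D$, acting on the left, with $\sigma_j$ the
counterclockwise half twist exchanging $p_j$ and $p_{j+1}$ \cite[Sec.~9.1]{FM}.

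An \emph{arc} is an embedded path from $*$ to a puncture whose interior misses
$\partial D\cup P$. Pairs of arcs are drawn so that they meet in finitely many
points, transversely away from $P$. Their interior intersection points are
\emph{crossings}. We write $\alpha[y,z]$ for the path along $\alpha$ from $y$ to
$z$.

\begin{definition}
Two arcs $\alpha,\beta$ are \emph{tight} if, for all distinct
$y,z\in(\alpha\cap\beta)\setminus P$, the paths $\alpha[y,z]$ and $\beta[y,z]$
are not homotopic rel endpoints in $D\setminus P$. Here $y$ or $z$ may be $*$.
\end{definition}

Any two non-isotopic arcs have tight representatives. One takes their geodesic
representatives for a hyperbolic metric on $D\setminus P$ with cusps and geodesic
boundary (cf.\ \cite[Sec.~1.2]{FM}); these are tight because a homotopy class of
paths contains only one geodesic.

\begin{definition}
For isotopy classes of arcs, write $\alpha\to\beta$ if they have representatives
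that meet only at $*$, with $\beta$ leaving $*$ to the right of $\alpha$. A
\emph{chain} of length $r\geq0$ from $\alpha$ to $\beta$ is a sequence
$\alpha=\alpha_0\to\dots\to\alpha_r=\beta$.
\end{definition}

The action of $B_n$ preserves the relation $\to$.

\begin{lemma}\label{lem:chain}
If $\alpha$ and $\beta$ are tight and $\beta$ leaves $*$ to the right of
$\alpha$, then there is a chain from $\alpha$ to $\beta$.
\end{lemma}

\begin{proof}
We induct on the number of crossings. When there are none, tightness is not
needed. If the arcs end at different punctures, then $\alpha\to\beta$. Otherwise
they bound a disk. Either the interior of this disk has no puncture, and the arcs
are isotopic, or an arc $\gamma$ through the interior to such a puncture gives
$\alpha\to\gamma\to\beta$.

Now let $x$ be the first crossing along $\beta$. The simple loop
$\alpha[*,x]\cup\beta[*,x]$ bounds a disk $\Delta$ lying on the left of
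$\beta[*,x]$. Draw an arc $\gamma$ from $*$ by running just to the left of
$\beta$, turning left just before $x$, and continuing alongside $\alpha$. It ends
as follows.
\begin{itemize}
\item If we are heading toward the puncture at the end of $\alpha$, continue to
that puncture.
\item If we are heading toward $*$, then $\Delta$ fills a single quadrant at $x$.
So $\alpha$ leaves $\Delta$ at $x$, and it never returns, by the choice of $x$.
By tightness, $\Delta$ contains a puncture $p$. Since $\beta$ does not separate
$D$, there is an embedded path from $p$ to the outside of $\Delta$ that otherwise
misses $\beta\cup P$. It must exit $\Delta$ through $\alpha[*,x]$. Continue
alongside $\alpha$ until reaching the part of this path before its first exit,
and follow that part to $p$.
\end{itemize}
In both cases $\gamma$ is embedded, leaves $*$ between $\alpha$ and $\beta$, and
has no crossing with $\alpha$. By the first paragraph, there is a chain from
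$\alpha$ to $\gamma$.

Each crossing $y$ of $\gamma$ with $\beta$ lies next to a crossing $y'\neq x$ of
$\alpha$ with $\beta$, and $y\mapsto y'$ is injective. Thus $\gamma$ has fewer
crossings with $\beta$ than $\alpha$ has. Set $*'=x$. For distinct
$y,z\in(\gamma\cap\beta)\setminus P$, pushing $\gamma$ onto the arcs that it runs
alongside gives a homotopy
\[
\gamma[y,z]\simeq\beta[y,y']\cdot\alpha[y',z']\cdot\beta[z',z]
\]
in $D\setminus P$. Hence $\gamma[y,z]\simeq\beta[y,z]$ would imply
$\alpha[y',z']\simeq\beta[y',z']$, which is impossible. So $\gamma$ and $\beta$
are tight, and induction gives a chain from $\gamma$ to $\beta$.
\end{proof}

\begin{proposition}[Dehornoy]\label{prop:word}
If $\sigma\neq\Id$, then $\sigma$ or $m(\sigma)$ has an $i$-negative word for
some $i$.
\end{proposition}

\begin{proof}
We induct on $n$, the case $n=1$ being vacuous. Let $Q_j$ be the class of the
straight arc from $*$ to $p_j$, so that $Q_1\to Q_2=\sigma_1Q_1$. Cutting $D$
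along $Q_1$ leaves a disk with $n-1$ punctures. Its mapping class group is
$H=\langle\sigma_2,\dots,\sigma_{n-1}\rangle\cong B_{n-1}$, which acts
transitively on the arcs from any one boundary point to the punctures
\cite[Sec.~1.3]{FM}. Thus $H$ is the stabilizer of $Q_1$, and $Q_1\to\beta$
implies $\beta\in H\sigma_1Q_1$.

It follows that $gQ_1\to g'Q_1$ implies $g'\in gH\sigma_1H$. Applying this along
a chain of length $r$ from $Q_1$ to $gQ_1$, all of whose terms lie in the orbit
of $Q_1$, we obtain
\[
g\in(H\sigma_1)^rH.
\]

If $\sigma Q_1=Q_1$, then $\sigma\in H$ and the inductive hypothesis applies.
Otherwise, choose tight representatives of $Q_1$ and $\sigma Q_1$. One of them
leaves $*$ to the right of the other, so Lemma \ref{lem:chain} gives a chain of
length $r\ge1$ between them. If it starts at $Q_1$, then
$\sigma\in(H\sigma_1)^rH$, and $m(\sigma)$ has a $1$-negative word. If it starts
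at $\sigma Q_1$, translate it by $\sigma^{-1}$. Then
$\sigma^{-1}\in(H\sigma_1)^rH$, and $\sigma$ has a $1$-negative word.
\end{proof}

\subsection{Negative Words and the Two Invariants}\label{sec:effect}

\begin{proposition}\label{prop:kh}
If $\sigma$ has an $i$-negative word, then $\SKh^{-1}(\widehat\sigma)\neq0$.
\end{proposition}

\begin{proof}
Use the closed braid diagram of this word. Its oriented resolution consists of
$n$ concentric circles. Labeling them all $v_-$ gives a generator $\psi$ with
$(h,k)=(0,-n)$. Any other resolution meets some radial segment of $A$ in only
$n-2$ points, so it has at most $n-2$ essential circles. Hence $\cF_{1-n}$ is
spanned by $\psi$.

Change the smoothing at one letter $\sigma_i^{-1}$. This fuses circles $i$ and
$i+1$ into an inessential circle. Labeling every circle $v_-$ now gives a
generator $\xi$ with $(h,k)=(-1,2-n)$. Its $0$-smoothings are at the chosen
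crossing and at the positive crossings. The chosen crossing contributes $\psi$ to
$d\xi$, by a split. A positive crossing $\sigma_j$ has $j\ne i$, so it merges two
different circles and contributes zero. Therefore $d\xi=\psi$, and $\xi$ is a
cycle in $\cF_{2-n}/\cF_{1-n}$.

If $\xi$ were a boundary in this quotient, then $\xi=d\eta$ for some $\eta$,
because $\cF_{1-n}$ is zero in grading $h=-1$. This would give $\psi=d^2\eta=0$.
\end{proof}

Let $e(\sigma)$ be the exponent sum of $\sigma\in B_n$, and set
\[
\delta(\sigma)=2\tau(\widehat\sigma)-|\widehat\sigma|+n-e(\sigma).
\]

\begin{proposition}\label{prop:tau}
Every braid has $\delta(\sigma)\ge0$. If $\sigma$ has an $i$-negative word, then
$\delta(\sigma)\ge2$.
\end{proposition}

\begin{proof}
Inserting a letter $\sigma_j$ into a word raises $e$ by one. It changes the
closure by an oriented band move, so it changes
$2\tau(\widehat\sigma)-|\widehat\sigma|$ by at most one, by (T2). Hence it does
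not increase $\delta$. The same is true of deleting a letter $\sigma_j^{-1}$,
which amounts to inserting $\sigma_j$ beside it.

These moves turn any word into $(\sigma_1\cdots\sigma_{n-1})^q$ for some $q>0$
coprime to $n$. By (T3), this braid has
$\delta=(n-1)(q-1)-1+n-q(n-1)=0$. The first claim follows.

Given an $i$-negative word, delete all but one of its letters $\sigma_i^{-1}$ to
get a braid $\sigma'$. Replace the remaining one by $\sigma_i$ to get $\sigma''$.
That crossing is the only one between positions $i$ and $i+1$, so it is nugatory
in the planar diagram of the closure. Thus $\sigma'$ and $\sigma''$ close to the
same link in $S^3$, while $e(\sigma'')=e(\sigma')+2$. We conclude that
$\delta(\sigma)\ge\delta(\sigma')=\delta(\sigma'')+2\ge2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:word}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:word}.(a)]
The link $\widehat\Id$ has a diagram without crossings, so $\SKh(\widehat\Id)$
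lies in grading $h=0$. If $\sigma\ne\Id$, then Propositions \ref{prop:word} and
\ref{prop:kh}, together with \eqref{eq:mirror}, show that
$\SKh^{-1}(\widehat\sigma)$ or $\SKh^{1}(\widehat\sigma)$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:word}.(b)]
Since $\mathrm{lk}(\widehat\sigma,B)=n$, the hypothesis, (F2) and (F3) give
$\HFL(\widehat\sigma;a)=0$ for $a>0$. By (F1), both $\HFL(\widehat\sigma)$ and
$\HFL(m(\widehat\sigma))$ then lie in grading $a=0$. So
$\tau(\widehat\sigma)=\tau(m(\widehat\sigma))=0$, by (T1). As $\sigma$ is pure,
$|\widehat\sigma|=n$, and therefore
\[
\delta(\sigma)+\delta(m(\sigma))
=2\tau(\widehat\sigma)+2\tau(m(\widehat\sigma))=0.
\]
If $\sigma\neq\Id$, the left side is at least $2$, by Propositions
\ref{prop:word} and \ref{prop:tau}.
\end{proof}

To decide whether two words $w$ and $w'$ give the same braid, apply (a) or (b) to
$w^{-1}w'$. For (b), first compute its permutation, since a braid that is not
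pure is not trivial. Both tests are algorithms: $\SKh$ is computed from the cube
of resolutions, and $\HFL$ from a grid diagram \cite{MOS}.

\begin{remark}
Each half of the proof uses only one grading. We have shown that every nontrivial
braid has $\SKh^{-1}(\widehat\sigma)\oplus\SKh^{1}(\widehat\sigma)\neq0$, and that
every nontrivial pure braid has
$\tau(\widehat\sigma)+\tau(m(\widehat\sigma))\ge1$.
\end{remark}

\end{document}
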